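\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{ex}{Example}
\newtheorem*{remark}{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\QCSP}{\mathrm{QCSP}}
\newcommand{\PCSP}{\Pi_2\mbox{-}\mathrm{CSP}}
\newcommand{\tuple}[1]{\mathbf{#1}}
\newcommand{\surhom}{\twoheadrightarrow}

\title{Short Proofs for the Containment Problems\\ of Quantified Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A positive Horn sentence is built from atoms by $\wedge$, $\exists$ and $\forall$, and $\QCSP(\A)$ is the set of such sentences true on a structure $\A$. We give short, self-contained proofs of the two containment theorems of Chen, Madelaine and Martin for this logic.

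Firstly, for finite structures, $\QCSP(\A)\subseteq\QCSP(\B)$ holds exactly when $\A^{|A|^{|B|}}$ maps homomorphically onto $\B$, and it is enough to test $\Pi_2$ sentences. Here we condense the original argument.

Secondly, entailment between positive Horn sentences is decidable. Here we replace the original argument. We instantiate quantifiers until a contradiction appears, and then delete the lines that were not used. Only quadratically many lines survive. This gives the original triple-exponential bound, and indeed the NP bound of Bova and Mogavero, without Skolem functions, terms, games or unification.
\end{abstract}

\section{Introduction}

The \emph{constraint satisfaction problem} (CSP) asks whether a structure satisfies an existentially quantified conjunction of atoms. Two containment questions accompany it. One may compare two structures by the sentences they satisfy, or two sentences by the structures that satisfy them. For the CSP, both questions come down to the existence of a homomorphism~\cite{CM77}.

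Allowing universal quantifiers leads to positive Horn (pH) logic and the \emph{quantified constraint satisfaction problem} (QCSP). The two questions now separate, and they are answered by the two principal theorems of Chen, Madelaine and Martin~\cite{CMM}. We prove both theorems in full.

The \emph{model containment problem} asks whether every pH sentence true on a finite structure $\A$ is true on a finite structure $\B$. By \cite[Theorem~3.4]{CMM}, this happens precisely when $\A^{|A|^{|B|}}$ has a surjective homomorphism to $\B$. Keisler~\cite{Keisler} had obtained such a criterion with an infinite exponent. The proof in \cite{CMM} is already fairly short, and we keep its key idea, which is to write a power of $\A$ as a $\Pi_2$ sentence. We dispense with the strategies, the expanded signatures and the correspondence between sentences and structures, which leaves one paragraph for each direction.

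The \emph{entailment problem} asks, for pH sentences $\varphi$ and $\psi$, whether $\varphi\rightarrow\psi$ holds in all structures. By \cite[Theorem~4.11]{CMM}, it is decidable in triple-exponential time. This is much the harder theorem, and it is where our main simplification lies. The original proof plays the game for $\psi$ on an infinite model of Skolem terms for $\varphi$. It restricts each player in turn, using three substitution lemmas, a compression of term ranks and surgery on game trees, until a finite part of the model suffices.

We bound the length of a refutation instead of the size of a model. Start from $\varphi$ and $\neg\psi$, and remove quantifiers one at a time, taking a new constant for each existential one. If $\varphi$ entails $\psi$, some instance of the quantifier-free part of $\psi$ is eventually forced to be true. Each atom needed for this comes from a single instance of $\varphi$, and every step has a single premise. So the contradiction depends on a few short chains of lines. All other lines may be deleted, because \emph{a new constant is still new when there are fewer lines before it}.

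Section~\ref{sec:prelim} fixes notation and proves the one lemma that we need. Section~\ref{sec:model} treats model containment and Section~\ref{sec:entail} treats entailment; these two can be read independently. Section~\ref{sec:final} comments on the scope of the method.

\medskip
\textbf{Related work}. The closest work is that of Bova and Mogavero~\cite{BM} (see also the summary in \cite{CMT}). In a development based on unifiability of terms, they characterise pH entailment by Skolem homomorphisms, and show that it is NP-complete and agrees with entailment over finite structures. The NP bound is therefore theirs. Even with finite structures set aside, a proof along these lines needs Skolem normal form, a Herbrand-model argument and a unification algorithm. For the NP bound, that algorithm must handle exponentially long terms in polynomial time, as in~\cite{PW}. In our proof, an induction on the number of quantifiers replaces the first two ingredients, and the deletion of lines makes the third unnecessary. Related NP bounds are due to Kozen~\cite{Kozen}, for validity of positive sentences, and to Chen~\cite{Chen}, for a pH premise and a positive conclusion when universal and existential variables have different sorts.

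Our tools are classical. The derivations of Section~\ref{sec:entail} are those of Quine's proof procedure~\cite{Quine}, which descends from Herbrand and Gentzen. Lemma~\ref{lem:hintikka} is Hintikka's lemma for prenex sentences, and our soundness and completeness arguments are the usual ones for tableaux~\cite{Smullyan}. Pruning is also a familiar device; Nedeljkovi\'c~\cite{Ned}, for instance, prunes cut-free derivations to place a quantified modal calculus in NP. What we add is the observation that pruning Quine's derivations settles pH entailment outright. None of the cited results is assumed in the proofs below.

\section{Global Preliminaries}
\label{sec:prelim}

Signatures are finite and relational. A structure $\A$ has a non-empty domain $A$. Atoms are relational atoms or equalities. A formula is \emph{positive} if it is built from atoms by $\wedge,\vee,\exists,\forall$, and \emph{positive Horn} (pH) if it also avoids $\vee$. The empty conjunction is allowed, and is true. We take all formulas to be prenex, with no variable quantified twice; the usual conversion takes polynomial time and preserves both classes. We write $\QCSP(\A)$ for the set of pH sentences true on $\A$, and $\PCSP(\A)$ for those among them with prefix of the form $\forall^*\exists^*$.

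A \emph{homomorphism} is a map that preserves all relations, and hence all quantifier-free positive formulas. We write $\A\surhom\B$ when there is a surjective one from $\A$ to $\B$. For a non-empty set $I$, the \emph{power} $\A^I$ consists of the maps $d:I\to A$, and an atom holds in it when it holds in every coordinate. We write $\A^r$ when $I=\{1,\ldots,r\}$. Maps act on tuples entry by entry, and $\tuple{d}(i)$ is the tuple of $i$th coordinates of $\tuple{d}$.

Let $\M$ be a structure, and let $S$ be a set of prenex sentences that may use elements of $M$ as constants naming themselves. Call $S$ a \emph{Hintikka set over $\M$} if
\begin{itemize}
\item whenever $\forall x\,\theta(x)$ is in $S$, so is $\theta(c)$ for every $c\in M$; and
\item whenever $\exists x\,\theta(x)$ is in $S$, so is $\theta(c)$ for some $c\in M$.
\end{itemize}

\begin{lem}
\label{lem:hintikka}
If the quantifier-free members of a Hintikka set over $\M$ are true on $\M$, then all its members are.
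\end{lem}
\begin{proof}
Use induction on the number of quantifiers. A member $\forall x\,\theta(x)$ is true because every $\theta(c)$ is a member with fewer quantifiers. A member $\exists x\,\theta(x)$ is true because some $\theta(c)$ is such a member.
\end{proof}

\section{The QCSP Model Containment Problem}
\label{sec:model}

\begin{thm}[\cite{CMM}]
\label{thm:model}
For finite structures $\A$ and $\B$ of the same signature, these four conditions are equivalent.
\begin{enumerate}
\item[I.] $\A^{|A|^{|B|}}\surhom\B$.
\item[II.] $\A^r\surhom\B$ for some positive integer $r$.
\item[III.] $\QCSP(\A)\subseteq\QCSP(\B)$.
\item[IV.] $\PCSP(\A)\subseteq\PCSP(\B)$.
\end{enumerate}
\end{thm}
\begin{proof}
Only II $\Rightarrow$ III and IV $\Rightarrow$ I need an argument.

\medskip\noindent
(II $\Rightarrow$ III.) Let $h:\A^r\to\B$ be a surjective homomorphism. Let $S$ consist of the sentences $\theta(h(\tuple{d}))$, where $\theta$ is a pH formula, $\tuple{d}$ is a tuple from $A^r$, and $\A\models\theta(\tuple{d}(i))$ for all $i$. This is a Hintikka set over $\B$. Indeed, at a universal quantifier we may extend $\tuple{d}$ by any $e\in A^r$, and $h(e)$ ranges over all of $B$. At an existential quantifier we extend $\tuple{d}$ by choosing a witness $e(i)$ in each coordinate. If $\theta$ is a conjunction of atoms true in every coordinate of $\tuple{d}$, then $\A^r\models\theta(\tuple{d})$, and so $\B\models\theta(h(\tuple{d}))$. By Lemma~\ref{lem:hintikka}, all of $S$ is true on $\B$. Taking $\tuple{d}$ empty shows that $S$ contains $\QCSP(\A)$.

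\medskip\noindent
(IV $\Rightarrow$ I.) Let $I$ be the set of all $|A|^{|B|}$ maps $\lambda:B\to A$. For $b\in B$, define $e_b\in A^I$ by $e_b(\lambda):=\lambda(b)$. Consider the $\Pi_2$ pH sentence
\[
\forall (x_b)_{b\in B}\ \exists (y_d)_{d\in A^I}\ \Bigl(\ \bigwedge_{b\in B} y_{e_b}=x_b\ \ \wedge \bigwedge_{\A^I\models R(d_1,\ldots,d_p)} R(y_{d_1},\ldots,y_{d_p})\Bigr).
\]
It says of a structure $\M$ that, for every map $\lambda:B\to M$, some homomorphism $h:\A^I\to\M$ has $h(e_b)=\lambda(b)$ for all $b$. This is true on $\A$, as witnessed by the projection $h(d):=d(\lambda)$. By IV it is true on $\B$. Taking $\lambda$ to be the identity of $B$ gives a surjective $h$.
\end{proof}

\begin{remark}
If $|A|\geq 2$, the elements $e_b$ are distinct, so the equalities can be removed by writing $x_b$ for $y_{e_b}$. In that case the theorem also holds for equality-free pH.
\end{remark}

\section{The Entailment Problem}
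\label{sec:entail}

Let $\varphi$ be a pH sentence with $k$ quantifiers and quantifier-free part $P$. Let $\psi$ be a positive sentence with $l$ quantifiers, whose quantifier-free part $Q$ has $m$ atoms. (Allowing disjunction in $\psi$ costs nothing; this extension is also noted in~\cite{CMM}.) We wish to decide whether $\models\varphi\rightarrow\psi$.

As in \cite{CMM}, we first remove equality from $\varphi$. Discard any conjunct $x=x$. Suppose a conjunct equates $x$ with a variable $y$ quantified later. Move it out past the quantifiers that follow $y$, so that $\varphi$ ends in $\exists y\,(x=y\wedge\theta)$ or in $\forall y\,(x=y\wedge\theta)$.
\begin{itemize}
\item In the first case, replace this subformula by $\theta$ with $x$ substituted for $y$, and repeat.
\item In the second case, the models of $\varphi$ are the one-element structures in which every relation occurring in $P$ is non-empty. As $\psi$ is positive, it suffices to evaluate it on the one such structure whose other relations are empty.
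\end{itemize}
All this takes polynomial time. From now on $\varphi$ is equality-free, while $\psi$ need not be.

\subsection{Derivations}

Let $\overline{\psi}$ be the prenex form of $\neg\psi$, obtained by exchanging $\forall$ with $\exists$ and replacing $Q$ by $\neg Q$. Fix a set of constants $C:=\{c_1,c_2,\ldots\}$.

A \emph{derivation} is a finite or infinite sequence of sentences, called \emph{lines}. The first two lines are $\varphi$ and $\overline{\psi}$. Every other line comes from one designated earlier line, its \emph{parent}, by one of two rules.
\begin{itemize}
\item[$(\forall)$] From $\forall x\,\theta(x)$ obtain $\theta(c)$, for any $c\in C$.
\item[$(\exists)$] From $\exists x\,\theta(x)$ obtain $\theta(c)$, where $c\in C$ is \emph{new}: it occurs in no line before the one being added.
\end{itemize}
Each quantifier-free line has the form $P(\tuple{a})$ or $\neg Q(\tuple{b})$, with $\tuple{a}$ and $\tuple{b}$ tuples from $C$. The \emph{facts} of a derivation $D$ are the conjuncts of its lines $P(\tuple{a})$. Let $\M_D$ be the structure with domain $C$ whose true relational atoms are exactly these facts. We call $D$ \emph{closed} if it has a line $\neg Q(\tuple{b})$ such that $\M_D\models Q(\tuple{b})$.

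\begin{ex}
Take $\varphi:=\forall x\forall z\exists y\ E(x,y)\wedge E(y,z)$, the running example of \cite{CMM}, and let
$\psi:=\forall u\exists v\forall w\exists t\ E(u,v)\wedge E(v,t)\wedge E(t,w)$. The derivation below is closed, since lines 6 and 11 supply the three atoms of line 12.
\[
\begin{array}{rlcc}
 & \mbox{line} & \mbox{parent} & \mbox{new constant}\\ \hline
1 & \forall x\forall z\exists y\ E(x,y)\wedge E(y,z) & & \\
2 & \exists u\forall v\exists w\forall t\ \neg Q(u,v,w,t) & & \\
3 & \forall v\exists w\forall t\ \neg Q(c_1,v,w,t) & 2 & c_1\\
4 & \forall z\exists y\ E(c_1,y)\wedge E(y,z) & 1 & \\
5 & \exists y\ E(c_1,y)\wedge E(y,c_1) & 4 & \\
6 & E(c_1,c_2)\wedge E(c_2,c_1) & 5 & c_2\\
7 & \exists w\forall t\ \neg Q(c_1,c_2,w,t) & 3 & \\
8 & \forall t\ \neg Q(c_1,c_2,c_3,t) & 7 & c_3\\
9 & \forall z\exists y\ E(c_2,y)\wedge E(y,z) & 1 & \\
10 & \exists y\ E(c_2,y)\wedge E(y,c_3) & 9 & \\
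11 & E(c_2,c_4)\wedge E(c_4,c_3) & 10 & c_4\\
12 & \neg\bigl(E(c_1,c_2)\wedge E(c_2,c_4)\wedge E(c_4,c_3)\bigr) & 8 &
\end{array}
\]
\end{ex}

\subsection{Characterisation}

\begin{thm}
\label{thm:char}
For $\varphi$ and $\psi$ as above, these three conditions are equivalent.
\begin{enumerate}
\item[(i)] $\models\varphi\rightarrow\psi$.
\item[(ii)] There is a closed derivation.
\item[(iii)] There is a closed derivation with at most $km+l+2$ lines.
\end{enumerate}
\end{thm}
\begin{proof}
(i $\Rightarrow$ ii.) Build a derivation $D$ in rounds $t=1,2,\ldots$\,. In round $t$, go through the finitely many lines present when the round begins. For each $\forall x\,\theta(x)$ append $\theta(c_1),\ldots,\theta(c_t)$, and for each $\exists x\,\theta(x)$ append $\theta(c)$ with $c$ new. The lines of $D$ form a Hintikka set over $\M_D$, and the lines $P(\tuple{a})$ are true on $\M_D$ by definition. If $D$ were not closed, the lines $\neg Q(\tuple{b})$ would be true as well. Lemma~\ref{lem:hintikka} would then give $\M_D\models\varphi\wedge\overline{\psi}$, contrary to (i).

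\medskip\noindent
(ii $\Rightarrow$ iii.) Let $D$ have a line $\neg Q(\tuple{b})$ with $\M_D\models Q(\tuple{b})$. Mark this line. For each atom of $Q(\tuple{b})$ that is a fact, also mark one line $P(\tuple{a})$ having it as a conjunct. Let $D'$ consist of the first two lines, the marked lines and their ancestors, in their original order. Parents have been kept and new constants are still new, so $D'$ is a derivation. Every atom of $Q(\tuple{b})$ has the same truth value on $\M_{D'}$ as on $\M_D$, so $D'$ is closed. Each rule removes one quantifier. Hence, beyond its first two lines, $D'$ is the union of one chain of $l$ lines and at most $m$ chains of $k$ lines.

\medskip\noindent
(iii $\Rightarrow$ i.) Let $D$ be a finite derivation with a line $\neg Q(\tuple{b})$ such that $\M_D\models Q(\tuple{b})$, and suppose that $\A\models\varphi\wedge\overline{\psi}$. Start with any interpretation $g:C\to A$ of the constants, and go down $D$, making each line true on $\A$. A line obtained by $(\forall)$ is true because its parent is. At a line obtained by $(\exists)$, reset $g(c)$ to a witness for the parent; as $c$ is new, no earlier line is affected. At the end all lines are true. In particular all facts are true, so $g$ is a homomorphism from $\M_D$ to $\A$. Since $Q$ is positive, $\A\models Q(g(\tuple{b}))$. This contradicts the truth of the line $\neg Q(\tuple{b})$.
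\end{proof}

\subsection{An Algorithm for Entailment}

\begin{thm}
\label{thm:entail}
The problem of deciding $\models\varphi\rightarrow\psi$, given a pH sentence $\varphi$ and a positive sentence $\psi$, is in NP. In particular, entailment for pH sentences is decidable in single-exponential, and so in triple-exponential, time. Both sentences may contain equality, and the signature may be part of the input.
\end{thm}
\begin{proof}
Deal with the equalities of $\varphi$ as above, and put $N:=km+l+2$. A derivation with at most $N$ lines uses fewer than $N$ constants, which we may rename to lie among $c_1,\ldots,c_N$. Guess such a derivation by giving the parent and the constant for each line after the second. Check that the rules are obeyed, list the facts, and accept if $Q(\tuple{b})$ evaluates to true for some line $\neg Q(\tuple{b})$. This takes polynomial time, and is correct by Theorem~\ref{thm:char}. A deterministic algorithm can try all $2^{O(N\log N)}$ guesses.
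\end{proof}

\section{Final Remarks}
\label{sec:final}

\textbf{The model containment problem}. The exponent in Theorem~\ref{thm:model} counts the assignments in $A$ to the universal variables of a single sentence. The power has one coordinate for each assignment, and the projection to that coordinate supplies the existential witnesses.

\medskip\noindent
\textbf{The entailment problem}. The NP bound is optimal, since entailment is NP-hard already without universal quantifiers~\cite{CM77}. The absence of disjunction from $\varphi$ is what lets us trace each fact to a single line. Some such hypothesis is needed, because entailment between arbitrary positive sentences is undecidable \cite[Theorem~4.12]{CMM}.

When entailment fails, our countermodel $\M_D$ is infinite. Whether a finite one always exists for pH sentences was left open in \cite{CMM}, and was answered positively in~\cite{BM}. We neither use nor reprove that further result.

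\end{document}
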